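\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ver}{\operatorname{ver}}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Canonical symplectic forms]{Canonical symplectic forms on surface bundles and Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A surface bundle or Lefschetz fibration of fiber genus at least $2$ is known to become symplectic once the base is given enough area. We show that the area needed is bounded in terms of the base genus alone, whatever the monodromy. As a result, every relatively minimal Lefschetz fibration with fiber and base genera at least $2$ carries a symplectic form which represents its own canonical class. For a surface bundle this holds with both orientations. The forms come from a braided surface with only positive tangencies, which we construct from flat metrics on the fiber without gauge theory.
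\end{abstract}

\maketitle

\section{Introduction}

Throughout this article, $\pi:X\to B$ is a relatively minimal Lefschetz fibration of fiber genus $g\geq2$ over a closed oriented surface of genus $h\geq1$, with at most one critical point on each fiber. Surface bundles are the fibrations without critical points. We write $F$ for the Poincar\'e dual of a fiber, $K_\pi$ for the relative canonical class, and $K=K_\pi+(2h-2)F$ for the canonical class. The signature of a surface bundle is given by $3\sigma(X)=K_\pi^2$.

The first bundles with nonzero signature, due to Atiyah \cite{At} and Kodaira \cite{Kod}, were holomorphic. Much smaller ones were later built from relations in mapping class groups \cite{En,EKKOS,Lee,BK}, with the aim of finding the least base genus $b(g,n)$ of a bundle with signature $4n$. Bundles made in this way need not be complex. In the other direction, Kotschick \cite{Kot} obtained $2|\sigma|\leq\chi$ from Seiberg--Witten theory, and Hamenst\"adt \cite{Ha} obtained $3|\sigma|\leq\chi$. For holomorphic bundles see \cite{Liu,Lin}.

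Each of these two inequalities says that $K_\pi+tF$ has nonnegative square, for both orientations, for some $t$ independent of the monodromy. For a holomorphic fibration such positivity has a geometric source: $K_\pi$ is nef by Arakelov's theorem \cite{Ar}, and $K$ is a K\"ahler class when $h\geq2$. In particular $X$ has a symplectic form in the class $K$; compare \cite{Ca}. This suggests a question about arbitrary fibrations.

\begin{problem}\label{prob}
Is there a bound, independent of the monodromy, beyond which $K_\pi+tF$ is the class of a symplectic form positive on the fibers? Is $K$ such a class when $h\geq2$?
\end{problem}

The construction of Thurston \cite{Th} and Gompf \cite{GS} gives these forms for large $t$, with no control on how large. For $h\geq2$, inflation along Taubes' canonical surface \cite{Ta} (see also \cite{DS}) shows that the classes with $t>2h-2$ are symplectic. This puts $K$ in the closure of the symplectic cone, but does not reach $K$. We answer both questions.

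\begin{theorem}\label{thm:main}
(a) For every $t>h-\frac12$, the class $K_\pi+tF$ is represented by a symplectic form which is positive on the fibers and has canonical class $K$.\\
(b) If $h\geq2$, then $X$ carries a symplectic form $\omega$, positive on the fibers, with $[\omega]=-c_1(X,\omega)$. In particular, a surface bundle with $g,h\geq2$ carries such a form for each of its two orientations.
\end{theorem}

The theorem follows from the existence of a surface which plays the role of a relative bicanonical curve. Positively braided surfaces are defined in Section 2.

\begin{theorem}\label{thm:surface}
$X$ contains a positively braided surface Poincar\'e dual to $2K_\pi+(2h-1)F$. It is tangent to the fibers at exactly $6K_\pi^2+10(g-1)(2h-1)$ points.
\end{theorem}

Our surface is the zero set of a family of quadratic differentials on the fibers. Over a spine of $B$ we choose the family so that its vertical foliation always rotates in one direction. In Section 3 we prove that the zeros of such a family trace a product of positive half twists.

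The outline follows the proof of the Milnor--Wood inequality \cite{Wo}, with an integer inequality replaced by quasipositivity in the sense of Rudolph \cite{Ru}. The combinatorial tool is the rotating tangent of a pseudo-triangle, from the plane geometry of Pocchiola and Vegter \cite{PV}; see \cite{PP} for its relation to transpositions. A similar link between flips and half twists appears, for surfaces with boundary, in the work of King and Qiu \cite{KQ}. The last step is a version of the inflation of Lalonde and McDuff \cite{LM}.

\begin{remark}
The number of tangencies cannot be negative. For a surface bundle, applying this to both orientations and to covers of the base gives $18|\sigma|\leq5\chi$, and hence a lower bound for $b(g,n)$. Our subject here is the surface and the symplectic forms rather than this count. We do not determine $b(g,n)$, and we do not know the best constant in Theorem \ref{thm:main}(a).
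\end{remark}

\section{Preliminaries}

\subsection{Braided surfaces}

\begin{definition}
An embedded oriented surface $Z\subset X$, disjoint from the critical points, is \emph{positively braided} if it meets the fibers transversely and positively except at finitely many \emph{tangencies}. Near a tangency we require complex coordinates $(w,\zeta)$, compatible with the orientations of fiber and base, in which $\pi=\zeta$ and $Z$ is the complex curve $w^2=\zeta$.
\end{definition}

Let $Z$ be closed, of degree $d$ over $B$, with $b$ tangencies. Then $\chi(Z)=d\chi(B)-b$. The bundle $TX|_Z$ splits both as $TZ$ plus the normal bundle and as the vertical bundle plus $\pi^*TB$. Comparing first Chern classes gives
\begin{equation}\label{eq:adj}
Z^2+K_\pi\cdot Z=b.
\end{equation}

\subsection{Quadratic differentials}

Let $\Sigma$ be a closed oriented surface of genus $g$, and put $N=4g-4\geq4$. Let $\cQ$ be the space of nonzero holomorphic quadratic differentials on marked Riemann surfaces of genus $g$. Let $\cQ_0$ be the open subset where all $N$ zeros are simple. Each $q\in\cQ$ has a vertical measured foliation $\ver(q)$ and a horizontal one, $\hor(q)=\ver(-q)$. For a measured foliation $\mu$, set
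$$\cV(\mu)=\{q:\ver(q)\in\mathbb{R}_+\mu\},\qquad \cH(\mu)=\{q:\hor(q)\in\mathbb{R}_+\mu\}.$$

Call $\mu$ \emph{regular} if it has a representative with only three-pronged singularities and no saddle connections. No Whitehead move applies to this representative, so it is unique up to isotopy. Hence $\cV(\mu)$ and $\cH(\mu)$ lie in $\cQ_0$. The geodesic lamination of a regular foliation is minimal, and its complement consists of $N$ ideal triangles; see \cite{Le} for the correspondence.

Call $\mu$ \emph{generic} if it is regular and uniquely ergodic. A generic foliation fills $\Sigma$ together with any foliation not proportional to it. We use the following known results.

\begin{theorem}\label{thm:known}
(a) \cite{GM} The map $q\mapsto(\ver(q),\hor(q))$ is a homeomorphism from $\cQ$ onto the open set of filling pairs. We write $q(\mu,\nu)$ for its inverse.\\
(b) \cite{HM} The set $\{q:\ver(q)=\mu\}$ is homeomorphic to Teichm\"uller space. Thus $\cV(\mu)$ and $\cH(\mu)$ are contractible.\\
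(c) \cite{Ma,Ke} Almost every measured foliation is generic.\\
(d) \cite[Theorem 1 and Proposition 4]{MZ} For almost every $q\in\cQ_0$, the complement of any two parallel saddle connections has a component with trivial linear holonomy.
\end{theorem}

The holonomy around a simple zero is $-1$, so the component in (d) contains no zero.

\subsection{Quasipositive loops}

Let $\cS$ be the space of pairs $(J,\psi)$, where $J$ is a complex structure on $\Sigma$ and $\psi$ is a smooth section of the square of the cotangent bundle of $(\Sigma,J)$ whose zeros are all transverse and positive. There are $N$ zeros, so a loop in $\cS$ traces a braid in $\Sigma$.

A loop in $\cQ_0$ gives a loop in $\cS$ once its surfaces are identified with $\Sigma$, continuously and compatibly with the markings. The homotopy class does not depend on this choice, because $\mathrm{Diff}_0(\Sigma)$ is contractible \cite{EE}. Let $z$ be the class of the loop $\theta\mapsto(J,e^{i\theta}\psi)$, $0\leq\theta\leq2\pi$. It comes from a circle action, so it is central.

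\begin{definition}
A loop in $\cS$ is \emph{quasipositive} if it is freely homotopic to the boundary of a smooth family $(J_\zeta,\psi_\zeta)$ over the unit disk $D$, such that $\psi$ vanishes transversely on a positively braided surface in $\Sigma\times D$.
\end{definition}

Conjugates and products of quasipositive loops are quasipositive. The next lemma lets us check this property on braids.

\begin{lemma}\label{lem:braid}
Fix $x\in\Sigma$ and a line $\ell\subset T_x\Sigma$. Suppose that along a loop in $\cS$ the section does not vanish at $x$, and its vertical line at $x$ is never $\ell$. If the zeros trace a product of counterclockwise half twists in $\Sigma\setminus\{x\}$, then the loop is quasipositive.
\end{lemma}

\begin{proof}
The pairs satisfying the condition at $x$ form a subspace $\cS_x$, which fibers over the space of configurations of $N$ points in $\Sigma\setminus\{x\}$. Up to homotopy, two sections with the same zeros differ by a map $\Sigma\to S^1$. The condition at $x$ confines the value of this map at $x$ to an interval. Hence the components of the fiber are contractible, and a loop in $\cS_x$ is determined up to homotopy by its braid.

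It remains to realize one half twist by a quasipositive loop in $\cS_x$. Take a disk which avoids $x$ and contains only the two zeros concerned. After a homotopy, $\psi=(w^2-\varepsilon)dw^2$ on this disk, with $\varepsilon$ small. Let $\kappa$ be a cutoff function supported in the disk and equal to $1$ near $\{|w|^2\leq\varepsilon\}$. For $\varepsilon$ small enough, the family
$$\psi_\zeta=\bigl(w^2-\varepsilon-\varepsilon\kappa(w)(\zeta-1)\bigr)dw^2,\qquad |\zeta|\leq1,$$
vanishes in the disk exactly on $w^2=\varepsilon\zeta$. Its boundary is the required loop.
\end{proof}

\section{Rotation of flat surfaces}

For $q\in\cQ_0$ put $q_\theta=e^{i\theta}q$ and $\mu_\theta=\ver(q_\theta)$. All the $q_\theta$ define the same flat surface $Y$, with cone angle $3\pi$ at each zero. As $\theta$ increases, the vertical direction turns clockwise in $Y$ at speed $1/2$. The foliation $\mu_\theta$ is regular for all but countably many $\theta$.

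Suppose that $\mu_\alpha$ and $\mu_\beta$ are regular. Let $\nu$ be generic and not proportional to $\mu_\theta$ for any $\theta$ between $\alpha$ and $\beta$. Define a loop $L(q,\alpha,\beta;\nu)$ in $\cQ_0$ by four moves:
\begin{enumerate}
\item follow $q_\theta$ from $\theta=\alpha$ to $\theta=\beta$;
\item go to $q(\mu_\beta,\nu)$ inside $\cV(\mu_\beta)$;
\item go to $q(\mu_\alpha,\nu)$ inside $\cH(\nu)$;
\item return to $q_\alpha$ inside $\cV(\mu_\alpha)$.
\end{enumerate}
By Theorem \ref{thm:known}(b), its homotopy class is well defined.

\begin{proposition}\label{prop:key}
If $\alpha\leq\beta$, then $L(q,\alpha,\beta;\nu)$ is quasipositive.
\end{proposition}

The homotopy class of $L$ does not change under small perturbations of $q$ and $\nu$ which keep the hypotheses. Indeed, move (2) is a compact path $u\mapsto q(\mu_\beta,\nu_u)$. By Theorem \ref{thm:known}(a) it moves only slightly when $\mu_\beta$ and the endpoints of $\nu_u$ are perturbed. The same holds for move (4), and move (3) can be taken to be $\theta\mapsto q(\mu_\theta,\nu)$.

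So in proving the proposition we assume that $q$ satisfies Theorem \ref{thm:known}(d). Perturbing $\nu$ afterwards, we also assume that $\nu$ is not proportional to any $\mu_\theta$, $\theta\in\mathbb{R}$.

We first pull $\nu$ tight in $Y$. A corner of a graph in $Y$ is called a \emph{cusp} if its angle is less than $\pi$, and \emph{reflex} otherwise. The \emph{span} of a cusp is its angle. The span of a reflex corner is its angle minus $\pi$.

\begin{lemma}\label{lem:graph}
The flat geodesics asymptotic to the leaves of the geodesic lamination of $\nu$ form a finite graph $P\subset Y$. Its edges are saddle connections, and it contains every zero. Moreover:\\
(a) $Y\setminus P$ consists of $N$ open disks, called faces. Each face has three cusps, and the spans of its corners add up to $\pi$.\\
(b) Each zero has exactly two reflex corners, and every leaf through the zero separates them.\\
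(c) A component of the union of the edges with a given direction is either one edge with distinct endpoints, or a \emph{lollipop}. A lollipop consists of a loop at a zero $p$ and an edge from $p$ to another zero. The two corners between this edge and the loop have angle $\pi$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the lamination. We work in the universal cover of $Y$, which is a CAT(0) plane.

No ray asymptotic to a leaf of $\lambda$ avoids the zeros. Such a ray would lie in a leaf of some $\mu_\theta$. Then a leaf of $\lambda$ would be asymptotic to a leaf of the lamination of $\mu_\theta$. By minimality that lamination would contain $\lambda$, contradicting $i(\nu,\mu_\theta)>0$.

In particular no flat half-strip is asymptotic to a leaf. So each leaf has a unique flat geodesic, which is a chain of saddle connections and depends continuously on the leaf. The endpoints of two leaves are unlinked, so their geodesics do not cross. Hence only finitely many saddle connections of $Y$ occur, and they form a graph $P$.

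Two asymptotic leaves eventually coincide. Otherwise, by Gauss--Bonnet, the region between them contains finitely many zeros and has finite total turning along its sides. Only finitely many angles occur in $P$, so the region ends in a flat half-strip, which we have excluded.

By continuity in the leaf, each point off $P$ lies inside the flat realization of one complementary triangle of $\lambda$. This realization consists of three rays attached either to a point or to a geodesic triangle with positive angles. In the second case Gauss--Bonnet gives
$$(\text{sum of the three angles})+(\text{spans along the sides})+\pi\cdot(\text{number of interior zeros})=\pi.$$
So the triangle contains no zero, its three angles are cusps, and its spans add up to $\pi$. It follows that every zero lies on $P$.

The leaves through a zero $p$ form a system of noncrossing chords in the circle of directions at $p$. Each chord cuts off two arcs of length at least $\pi$. Inside either arc, take a minimal arc cut off by a chord. It contains no edge in its interior, so it is a reflex corner. Thus each leaf through $p$ has a reflex corner on both sides. The number $r(p)$ of reflex corners at $p$ is therefore $2$ or $3$.

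We now prove (c), using two observations.

(i) \emph{Let $\gamma\subset P$ be a closed curve of parallel edges, with angle $\pi$ on its left at every vertex. Then at some vertex of $\gamma$, all three rays in that direction are edges, and the angle on the right consists of two corners of angle $\pi$.}

Since every face has cusps, $\gamma$ does not bound a face on its left. So at some vertex an edge leaves $\gamma$ to the left, and the corners on that side are cusps. Two reflex corners must then fit into the remaining angle $2\pi$, which proves (i).

(ii) \emph{If two distinct parallel edges share a vertex, then either they join the same two zeros, or one is a loop and the other is not. In both cases the closed curve in their union separates $Y$. The side on which its angles are $2\pi$ contains no zero off the two edges.}

The two edges contain at most three of the $N\geq4$ zeros. By Theorem \ref{thm:known}(d), their complement is therefore disconnected and has a component without zeros. Each zero has only three parallel rays, which leaves the two configurations listed. The component without zeros has one boundary circle, so its Euler characteristic is odd. For two edges with the same ends, Gauss--Bonnet then forces both of its angles to be $2\pi$. For a loop, Gauss--Bonnet excludes the side with angle $\pi$. This proves (ii).

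Suppose two parallel edges join $p$ to $p'\neq p$. By (ii) their union has angles $\pi$ on one side. By (i) there is a third parallel edge at $p$ or $p'$, and by (ii) it also joins $p$ to $p'$. The sides given by (ii) for two of the three pairs cover $Y$. So $p$ and $p'$ are the only zeros, a contradiction.

Suppose next that $P$ has a loop at $p$. The loop has angle $\pi$ on one side, so by (i) it lies in a lollipop, with second vertex $p'$. By (ii), a further parallel edge at $p'$ would be a loop. The sides given by (ii) for the two loops would again cover $Y$. This proves (c).

If $r(p)=3$, then $p$ has exactly three edges, all parallel, and no cusp. By (c), $p$ carries the loop of a lollipop, and the proof of (i) shows that such a vertex has a cusp. So $r(p)=2$ for every $p$, which proves (b). The spans at each zero now add up to $\pi$. Comparing the total span at the zeros with the total span of the faces shows that there are $N$ faces, which proves (a).
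\end{proof}

Call $\theta$ \emph{critical} if some edge of $P$ is vertical for $q_\theta$. For noncritical $\theta$, call a corner \emph{$\theta$-tangent} if it is a cusp containing a vertical ray, or a reflex corner containing two vertical rays. A zero has three vertical rays, and each of its two reflex corners contains at least one. So each zero has exactly one $\theta$-tangent corner.

Now traverse the boundary of a face with the face on the left. At each corner the direction of the edge, taken modulo $\pi$, turns clockwise through the span. The corner is $\theta$-tangent exactly when the vertical direction is passed during this turn. The spans add up to $\pi$, so each face also has exactly one $\theta$-tangent corner. As $\theta$ increases through a critical value, this corner moves forward across the vertical edges of the face. It does not move otherwise.

\begin{proof}[Proof of Proposition \ref{prop:key}]
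If we subdivide $[\alpha,\beta]$ at values where $\mu_\theta$ is regular, $L$ becomes a product of conjugates of the loops of the subintervals. So we may assume that $[\alpha,\beta]$ contains at most one critical value. We will choose explicit paths for moves (2), (3) and (4), and then read off the braid.

By Lemma \ref{lem:graph}(b), $P$ is a train track with a switch at each zero. It carries $\nu$ with positive weights $w_e$. Thicken each edge $e$ to a rectangle $R_e$ of height $w_e$. At each zero $p$, attach the rectangles on the two sides of the switch to the two sides of a vertical segment $T_p$. Gluing in the faces gives a closed surface $\Sigma'$, marked by the map $\Sigma'\to Y$ that collapses the rectangles vertically.

The reflex corners at $p$ sit at the ends of $T_p$, and the cusps sit at interior points. Two cusps never occupy the same point, since $\nu$ has no saddle connection. So the closed faces are disjoint disks in $\Sigma'$.

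\emph{Moves (2) and (4).} For $\theta\in\{\alpha,\beta\}$ and $0<u<1$ we put a flat structure $Y(\theta,u)$ on $\Sigma'$. Each face gets the flat structure of $q_\theta$, scaled vertically by $1-u$. Each $R_e$ becomes a parallelogram with two vertical sides of length $uw_e$, whose other two sides are copies of the rescaled edge $e$. All gluings are translations or half turns, so $Y(\theta,u)$ is a quadratic differential.

The cone angle at a point is $\pi$ times the number of vertical rays leaving it. Counting rays along $T_p$ shows that the $\theta$-tangent corner at $p$ has angle $3\pi$, and that every other point of $T_p$ has angle $2\pi$. So the zeros of $Y(\theta,u)$ are the $\theta$-tangent corners. The collapse $\Sigma'\to Y$ only shrinks segments of vertical leaves, and it preserves their transverse measure. Hence $Y(\theta,u)\in\cV(\mu_\theta)$, and $Y(\theta,u)\to q_\theta$ as $u\to0$.

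As $u\to1$, each $R_e$ becomes a rectangle whose width $a_e(\theta)>0$ is the horizontal length of $e$ in $q_\theta$. Each face has a single tangent corner, so it collapses vertically onto a tripod, one leg of which may have length zero. The limit has horizontal foliation $\nu$, so it is $q(\mu_\theta,\nu)$. We use these paths for moves (2) and (4).

\emph{Move (3).} Consider the positive vectors $a=(a_e)$ for which the three side lengths of each face satisfy the weak triangle inequalities. They form a convex set containing $a(\alpha)$ and $a(\beta)$. For such $a$, give $R_e$ width $a_e$ and height $w_e$, and zip the boundary of each face isometrically onto a tripod. The result $Q(a)$ lies in $\cH(\nu)$, and its zeros are the centers of the tripods. For move (3) we let $a$ run along the segment from $a(\beta)$ to $a(\alpha)$.

\emph{The braid.} Every surface on this loop is assembled from the rectangles and faces of $\Sigma'$. During move (1) the rectangles are flattened, and during move (3) the faces are flattened. Replacing each flattened piece by a thin neighborhood of its image, we identify all these surfaces with $\Sigma'$ by homeomorphisms which vary continuously around the loop.

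The edges of $P$ are not all parallel, so some edge $e_*$ is never vertical for $\theta\in[\alpha,\beta]$. We choose the identifications to preserve the middle line of $R_{e_*}$; during move (1) this line is $e_*$ itself. The vertical foliation is always transverse to it. After smoothing the identifications, we can apply Lemma \ref{lem:braid} with $x$ the center of $R_{e_*}$ and $\ell$ tangent to the middle line.

During move (1) the zero $p$ stays on $T_p$. During move (2) it goes to the $\beta$-tangent corner at $p$ and enters the face there. It stays in that face during move (3). During move (4) it leaves through the $\alpha$-tangent corner of the face. Faces are disks, so the zero in effect runs backward along the vertical edges of its face, keeping the face on its right. If the face has no vertical edge at the critical value, the zero does not move.

The braid is therefore supported in disjoint neighborhoods of the components in Lemma \ref{lem:graph}(c). There are two cases.

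Near a single edge, the two endpoints change places along the two sides of the edge, each keeping to the right. This is a counterclockwise half twist.

A neighborhood of a lollipop is an annulus containing two zeros. Each zero runs once along one of the two boundary circles, and both keep to the right. Write the annulus as $\mathbb{R}/\mathbb{Z}\times[-1,1]$, with the zeros at $(0,0)$ and $(\frac12,0)$. One zero goes once around in the positive direction below the core, and the other goes once around in the negative direction above it. This braid is the counterclockwise half twist along $[0,\frac12]\times\{0\}$ followed by the one along $[\frac12,1]\times\{0\}$.

By Lemma \ref{lem:braid}, $L$ is quasipositive.
\end{proof}

\begin{definition}
Let $\mu^0,\mu^1,\dots,\mu^m=\mu^0$ be regular foliations. For $j=1,\dots,m$, let $\rho_j(\theta)=e^{i\theta}q_j$, $0\leq\theta\leq\alpha_j\leq2\pi$, be an arc from $\cV(\mu^{j-1})$ to $\cV(\mu^j)$. The loop obtained by joining these arcs inside the sets $\cV(\mu^j)$ is called a \emph{forward loop}.
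\end{definition}

\begin{proposition}\label{prop:forward}
A forward loop with some $\alpha_j>0$ is $z$ times a quasipositive loop.
\end{proposition}

\begin{proof}
Assume $\alpha_1>0$. Write $\mu_\theta=\ver(e^{i\theta}q_1)$ and fix $\theta_*\in(0,\alpha_1)$. Choose a generic $\nu$ very close to $\mu_{\theta_*}$ and not proportional to any $\ver(e^{i\theta}q_j)$. This is possible because the excluded foliations form finitely many circles in the projective space of measured foliations.

The arc $\rho_1$ is homotopic to $z$ times the arc on which $\theta$ decreases from $0$ to $\alpha_1-2\pi$. Connect each $\cV(\mu^j)$ to the contractible set $\cH(\nu)$ at $q(\mu^j,\nu)$. The forward loop becomes a product of $z$ and conjugates of the loops
$$L(q_1,0,\alpha_1-2\pi;\nu)\quad\text{and}\quad L(q_j,0,\alpha_j;\nu),\quad j\geq2.$$
Those with $j\geq2$ are quasipositive by Proposition \ref{prop:key}. We show that the first is null-homotopic.

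For $\theta\in[\alpha_1-2\pi,0]$, both $\theta+\pi$ and $\theta_*$ lie in $(\theta,\theta+2\pi)$. Let $\theta'$ move linearly from $\theta+\pi$ to $\theta_*$. The differentials $q(\mu_\theta,\mu_{\theta'})$ are affine images of $q_1$, so they form a square in $\cQ_0$. Now move $\mu_{\theta_*}$ to $\nu$ along a short path. By compactness this extends the square inside $\cQ_0$. The boundary of the extended square is the first loop.
\end{proof}

\section{Construction of the symplectic forms}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Choose a base point in $B$ and a standard system of $2h$ loops. Choose small disks around the critical values, joined to the base point by arcs. We can do this so that the complement of their union $W$ is an open disk $D$. Fix a generic foliation $\mu$ and a point $q_0\in\cV(\mu)$. We first define a family of quadratic differentials over $W$.

\emph{The loops.} Over a loop with monodromy $\phi$ we need a path in $\cQ_0$ from $q_0$ to its translate $\phi q_0$. If $\mu$ and $\phi\mu$ are not proportional, they fill. In that case, go inside $\cV(\mu)$ to $q(\mu,\phi\mu)$, multiply by $e^{i\theta}$ for $0\leq\theta\leq\pi$, and continue inside $\cV(\phi\mu)$ to $\phi q_0$. If they are proportional, make a full turn $0\leq\theta\leq2\pi$, and then go to $\phi q_0$ inside $\cV(\mu)$.

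In both cases the path contains one forward rotation, through an angle $\alpha\in(0,2\pi]$. Its reverse is homotopic to $z^{-1}$ times a path containing one forward rotation through $2\pi-\alpha$.

\emph{The disks.} Let $c$ be the vanishing cycle of a critical value. It is essential, because $\pi$ is relatively minimal. Along the arc to this disk, go inside $\cV(\mu)$ to a multiple of $q(\mu,c)$. This differential has simple zeros and a single horizontal cylinder, which we scale to have circumference $1$.

Let $\tau_0$ be the holonomy of a segment crossing the cylinder, with $\operatorname{Im}\tau_0>0$. Keep the critical graph fixed, and change this holonomy to any $\tau$ with $\operatorname{Im}\tau\geq\operatorname{Im}\tau_0$. Put $\zeta=e^{2\pi i\tau}$. If $w$ is the flat coordinate on the cylinder, then $x=e^{2\pi iw}$ and $y=e^{2\pi i(\tau-w)}$ satisfy $xy=\zeta$. So we obtain a holomorphic Lefschetz fibration over a disk, with vanishing cycle $c$.

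On the cylinder the differential is a constant times $(dx/x)^2$. It therefore extends to a section of the square of the relative canonical bundle which does not vanish at the node. Its zeros are $N$ disjoint sections.

When $\zeta$ runs clockwise around the boundary of the disk, $\tau$ moves from $\tau_0$ to $\tau_0-1$. The flat surface undergoes a horizontal shear which turns vectors counterclockwise. Write the shear continuously as a rotation followed by a linear map preserving the vertical direction. The second factor does not change the projective class of the vertical foliation. So, up to paths inside the sets $\cV$ at its two ends, this path is a forward rotation through an angle less than $2\pi$.

\emph{The remaining disk.} The oriented boundary of $D$ runs over each of the $2h$ loops once in each direction, and around each small disk clockwise. By the monodromy relation it lifts to a closed loop in $\cQ_0$. Each piece of this loop is a translate by a mapping class of one of the paths above, and each translate of $\mu$ is regular. Hence the loop is $z^{-2h}$ times a forward loop. By Proposition \ref{prop:forward} it is $z^{1-2h}$ times a quasipositive loop.

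Let $\zeta$ be a coordinate on $D$, and let $\psi'$ be a family over $D$ which fills this quasipositive loop. After a homotopy in a collar, the family over $W$ extends over $D$ as $\zeta^{1-2h}\psi'$. The fibration we have built has the monodromy of $\pi$, so it is isomorphic to $\pi$ \cite{Mat}.

The extended section has a pole of order $2h-1$ along one fiber. Equivalently, it is a smooth section of a line bundle with first Chern class $2K_\pi+(2h-1)F$. It vanishes transversely on a positively braided surface $Z$. Since $K_\pi\cdot F=2g-2$, equation \eqref{eq:adj} shows that the number of tangencies is
$$\bigl(2K_\pi+(2h-1)F\bigr)\cdot\bigl(3K_\pi+(2h-1)F\bigr)=6K_\pi^2+10(g-1)(2h-1).\qedhere$$
\end{proof}

Next we give a form of inflation which keeps the fibers symplectic.

\begin{proposition}\label{prop:inflate}
Let $Z\subset X$ be positively braided, and suppose that each component has positive self-intersection. Let $\omega$ be a symplectic form which is positive on $Z$ and on the fibers. Then there is a path of symplectic forms $\omega_s$, $s\geq0$, positive on the fibers, with $\omega_0=\omega$ and $[\omega_s]=[\omega]+s\,PD[Z]$.
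\end{proposition}

\begin{proof}
The modification takes place in a small tubular neighborhood $U$ of each component, so assume that $Z$ is connected. Put $k=Z^2/\int_Z\omega>0$. Take a Hermitian line bundle on $U$ with a section $\psi$ cutting out $Z$ transversely. We may assume that near each tangency $\psi=(w^2-\zeta)e$ for a local frame $e$.

The first Chern class of this bundle is $k[\omega]$, so it has a unitary connection $\nabla$ with Chern form $k\omega$. By solving a $\bar\partial$-equation in $w$ near each tangency, we can multiply $\psi$ by a nowhere zero function so that $\nabla\psi$ is complex linear along the fibers there. At all other points of $Z$, $\nabla\psi$ restricts to an orientation preserving isomorphism on the fiber.

Let $r=|\psi|$, and define a real $1$-form $\vartheta$ on $U\setminus Z$ by $\nabla\psi=(dr/r+i\vartheta)\psi$. Then $d\vartheta=-2\pi k\omega$, and $r\,dr\wedge\vartheta$ is the pullback by $\nabla\psi$ of the area form of the line bundle. After shrinking $U$, we get two inequalities. First, $dr\wedge\vartheta\geq0$ on the fibers, by the previous paragraph. Second, $\omega\wedge dr\wedge\vartheta\geq0$, because $\ker\nabla\psi$ is close to $TZ$.

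Choose a nonincreasing function $\kappa(r)$ which equals $1$ near $0$ and has small support. The form
$$\rho=-\frac1{2\pi}\,d(\kappa\vartheta)=k\kappa\,\omega+\eta,\qquad \eta=-\frac{\kappa'}{2\pi}\,dr\wedge\vartheta,$$
extends smoothly over $X$ and is closed. It has integral $1$ on a normal disk, so it is Poincar\'e dual to $Z$. Set $\omega_s=\omega+s\rho=(1+sk\kappa)\omega+s\eta$. This form is positive on the fibers. Since $\eta\wedge\eta=0$ and $\omega\wedge\eta\geq0$, it is also nondegenerate.
\end{proof}

Now we can prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $Z$ be the surface of Theorem \ref{thm:surface}. Let $Z_i$ be a component, of degree $d_i\geq1$ and with $b_i$ tangencies. The components are disjoint, so by \eqref{eq:adj}
$$Z_i^2=Z\cdot Z_i=2K_\pi\cdot Z_i+(2h-1)d_i=2(b_i-Z_i^2)+(2h-1)d_i.$$
Hence $3Z_i^2=2b_i+(2h-1)d_i>0$.

By relative minimality, $K_\pi$ is positive on every component of every fiber. The Thurston--Gompf construction \cite[Theorem 10.2.18 and its proof]{GS} therefore gives a closed form $\Omega$ in the class $K_\pi$, positive on the fibers, with the following property. If $\omega_B$ is a suitable area form on $B$ of total area $1$, then $\omega=\Omega+T\pi^*\omega_B$ is symplectic for all large $T$, with canonical class $K$.

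At a tangency, the oriented tangent plane of $Z$ is that of the fiber, so $\Omega$ is positive on $Z$ nearby. The form $\pi^*\omega_B$ is nonnegative on $Z$, and positive away from the tangencies. So $\omega$ is positive on $Z$ for large $T$.

Proposition \ref{prop:inflate} now gives symplectic forms, positive on the fibers, in the classes
$$\frac{[\omega]+s\,PD[Z]}{1+2s}=K_\pi+\frac{T+s(2h-1)}{1+2s}\,F,\qquad s\geq0.$$
They are deformations of $\omega$, so their canonical class is $K$. The coefficient of $F$ takes every value in $(h-\frac12,T]$, and $T$ can be arbitrarily large.

(b) If $h\geq2$, then $2h-2>h-\frac12$, so (a) applies to $K=K_\pi+(2h-2)F$. A surface bundle with its orientation reversed is a surface bundle over the oppositely oriented base. So the same conclusion holds for both orientations.
\end{proof}

\begin{remark}
The coefficient $2h-1$ in Theorem \ref{thm:surface} is the number of loops in the spine, less the one turn recovered in Proposition \ref{prop:forward}. In the Milnor--Wood inequality the corresponding coefficient can be lowered to $2h-2$. We do not know whether that is possible here. If it is, the proof above gives Theorem \ref{thm:main}(a) for all $t>h-1$ when $h\geq2$.
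\end{remark}

\end{document}
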